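\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}[Lemma]{Theorem}

\newcommand{\ov}{\overline}
\newcommand{\op}{\operatorname}

\title[Short proofs for self-dual modules]{Short proofs of the Gow--Murray theorems on self-dual modules and normal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a normal subgroup of a finite group $G$. Gow and Murray proved that an irreducible $2$-Brauer character $\varphi$ of $N$ is $G$-conjugate to its dual exactly when it has odd multiplicity in some self-dual irreducible Brauer character of $G$. For self-dual $\varphi$, they showed that there is just one such character, and that it contains $\varphi$ once.

We give a short proof. Existence comes from pairing off the constituents of one induced character, with no use of orthogonality relations, determinants or Brauer's permutation lemma. The self-dual case needs no cocycles.

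We also shorten the proofs of their theorems on modules of non-quadratic type and on real weakly regular $2$-blocks.
\end{abstract}

\maketitle

\section{Statement of results}

\noindent Let $N$ be a normal subgroup of a finite group $G$. Brauer characters and blocks are taken at the prime $2$. We write $\op{IBr}(G)$ for the set of irreducible Brauer characters of $G$, and $m_2$ for the $2$-part of a positive integer $m$. A Brauer character $\chi$ has dual $\ov\chi:g\mapsto\chi(g^{-1})$, and is self-dual if $\ov\chi=\chi$.

Our statements do not depend on the choice of splitting field. So we work over a \emph{finite} field $F$ of characteristic $2$ which splits every subgroup of $G$. Note that each element of $F$ has exactly one square root.

The main result of Gow and Murray \cite{GM} consists of the following two theorems, which we number as they do.

\begin{Theorem}\label{T:exists}
For $\varphi\in\op{IBr}(N)$, the following are equivalent:
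\begin{itemize}
\item[(i)] $\varphi$ and $\ov\varphi$ are conjugate in $G$.
\item[(ii)] $\varphi$ has odd multiplicity in $\theta{\downarrow_N}$, for some self-dual $\theta\in\op{IBr}(G)$.
\item[(iii)] $\varphi$ is a constituent of $\theta{\downarrow_N}$, for some self-dual $\theta\in\op{IBr}(G)$.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{T:unique}
Suppose that $\varphi\in\op{IBr}(N)$ is self-dual, with stabilizer $T$ in $G$.
\begin{itemize}
\item[(i)] There is exactly one self-dual extension $\hat\varphi$ of $\varphi$ to $T$.
\item[(ii)] There is exactly one self-dual $\theta\in\op{IBr}(G)$ whose restriction to $N$ contains $\varphi$ an odd number of times, namely $\theta=\hat\varphi{\uparrow^G}$.
\item[(iii)] This restriction contains $\varphi$ once.
\end{itemize}
\end{Theorem}

In \cite{GM}, Theorem \ref{T:exists} is proved for all $\varphi$ at once. The orthogonality relations, and a divisibility property of the values of projective characters, show that the self-dual part of the Brauer character table is invertible modulo $2$. A non-singular minor is then matched with the orbits of $G$ on $\op{IBr}(N)$, using Brauer's permutation lemma. Recently Adriano \cite{A} has counted the self-dual irreducible Brauer characters over $\varphi$, using Isaacs' theory of good classes and a version of the permutation lemma. That count yields (i)$\Rightarrow$(iii), but does not address the multiplicity. For the case that $|G:N|$ is odd, see also Guralnick and Navarro \cite{GN}.

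Our proof, in Section \ref{S:exists}, looks only at $\varphi{\uparrow^G}/|T:N|_2$, where $T$ is the stabilizer of $\varphi$. This is a Brauer character, it contains $\varphi$ an odd number of times, and under (i) it is self-dual. So one of its irreducible constituents has the last two properties. The closest earlier argument is in \cite[Section 6]{GM}, where this character and a pairing of its constituents are used to study blocks, for a self-dual $\varphi$ of height $0$ with $|G:T|$ odd. Our observation is that these hypotheses can be dropped, and that Theorem \ref{T:exists} is then immediate.

We prove Theorem \ref{T:unique} in Section \ref{S:unique}. The idea of normalizing intertwining maps against an invariant form is taken from \cite{GM}, as is the final appeal to Fong's Lemma. The simplification is that the normalized maps are unique, and hence multiplicative. This replaces a cocycle computation and a second rescaling.

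Apart from Schur's Lemma, the two proofs quote only the following textbook facts of Clifford theory. See \cite[Chapter 8]{N}, in particular (8.7), (8.9) and (8.20).
\begin{itemize}
\item[(C1)] The restriction to $N$ of an irreducible $FG$-module is semisimple. Its constituents form one $G$-orbit and have equal multiplicities.
\item[(C2)] If $\varphi\in\op{IBr}(N)$ has an extension $\hat\varphi$ to its stabilizer $T$, then $\beta\mapsto(\beta\hat\varphi){\uparrow^G}$ is a bijection from $\op{IBr}(T/N)$ to the set of irreducible Brauer characters of $G$ over $\varphi$. The restriction of $(\beta\hat\varphi){\uparrow^G}$ to $N$ contains $\varphi$ with multiplicity $\beta(1)$.
\end{itemize}

Gow and Murray give two applications, and these also have short proofs. A non-trivial irreducible module, or its Brauer character, has quadratic type if the module carries a non-zero invariant quadratic form.

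\begin{Theorem}\label{T:quadratic}
Suppose that $\theta\in\op{IBr}(G)$ is self-dual and not of quadratic type, and that $\theta{\downarrow_N}$ has no trivial constituent. Then $\theta{\downarrow_N}$ is multiplicity free, and its irreducible constituents are self-dual and not of quadratic type.
\end{Theorem}

For a block $B$, let $B^o$ be the block containing the duals of the characters of $B$, and call $B$ real if $B^o=B$. Among the blocks of $G$ which cover a given block of $N$, those of largest defect are called weakly regular.

\begin{Theorem}\label{T:blocks}
A block $b$ of $N$ is covered by a real weakly regular block of $G$ if and only if $b$ and $b^o$ are conjugate in $G$. If $b$ is real, there is exactly one such block.
\end{Theorem}

Theorems \ref{T:quadratic} and \ref{T:blocks} are proved in Sections \ref{S:quadratic} and \ref{S:blocks}, which are not needed for the main result.

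\section{Self-dual constituents of odd multiplicity}\label{S:exists}

\noindent Fix $\varphi\in\op{IBr}(N)$, an $FN$-module $W$ affording $\varphi$, and the stabilizer $T$ of $\varphi$ in $G$. For each Brauer character $\chi$ of $G$, irreducible or not, let $e(\chi)$ be the multiplicity of $\varphi$ in $\chi{\downarrow_N}$. The first paragraph of the next proof is a standard argument for Green's extension theorem \cite[(8.11)]{N}.

\begin{Lemma}\label{L:divide}
The class function $\chi:=\varphi{\uparrow^G}/|T:N|_2$ is a Brauer character of $G$, and $e(\chi)$ is odd.
\end{Lemma}

\begin{proof}
Let $P/N$ be a Sylow $2$-subgroup of $T/N$, and put $m=|P:N|$. As an $FN$-module, $W{\uparrow^P}$ is a direct sum of $m$ copies of $W$. So its irreducible $FN$-submodules correspond to the lines in $F^m$, and their number $1+|F|+\dots+|F|^{m-1}$ is odd. The $2$-group $P/N$ therefore fixes one of them. Thus $\varphi$ extends to a Brauer character $\psi$ of $P$.

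The Brauer characters $\varphi{\uparrow^P}$ and $m\psi$ agree on $N$, which contains every element of odd order in $P$. Hence they are equal, and $\chi=\psi{\uparrow^G}$. Finally, $\varphi{\uparrow^G}{\downarrow_N}=\sum_{gN\in G/N}\varphi^g$ contains $\varphi$ exactly $|T:N|$ times. So $e(\chi)=|T:P|$ is odd.
\end{proof}

\begin{Lemma}\label{L:pair}
Suppose that $\ov\varphi$ is $G$-conjugate to $\varphi$. Then each self-dual Brauer character $\eta$ of $G$ with $e(\eta)$ odd has a self-dual irreducible constituent $\theta$ with $e(\theta)$ odd.
\end{Lemma}

\begin{proof}
Write $\eta=\sum a_\theta\theta$, summed over $\op{IBr}(G)$. Then $a_{\ov\theta}=a_\theta$, and $e(\ov\theta)=e(\theta)$ by the hypothesis on $\varphi$. So in the odd sum $e(\eta)=\sum a_\theta e(\theta)$, the terms with $\theta\ne\ov\theta$ come in equal pairs. One of the other terms must be odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exists}]
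If (i) holds then $\ov\varphi{\uparrow^G}=\varphi{\uparrow^G}$. So the character $\chi$ of Lemma \ref{L:divide} is self-dual, and Lemma \ref{L:pair} gives (ii). Clearly (ii) implies (iii). If (iii) holds then both $\varphi$ and $\ov\varphi$ occur in $\theta{\downarrow_N}$, and (C1) gives (i).
\end{proof}

\section{The self-dual extension}\label{S:unique}

\noindent By Schur's Lemma, an irreducible module has a non-zero invariant bilinear form exactly when it is self-dual, and such a form is non-degenerate and unique up to a scalar. The polarization of a quadratic form $Q$ is the bilinear form $Q(u+v)-Q(u)-Q(v)$. Part (ii) of the following well-known result is Fong's Lemma \cite{F}. We include the usual proof.

\begin{Lemma}\label{L:forms}
Let $H$ be a finite group split by $F$, and let $V$ be a semisimple $FH$-module with no trivial summand.
\begin{itemize}
\item[(i)] An invariant quadratic form on $V$ with zero polarization is zero.
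\item[(ii)] If $V$ is irreducible and self-dual, then its invariant bilinear forms are alternating, and so $\dim V$ is even.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Such a form is additive. So its zeros form a subspace containing $hv-v$, for all $h\in H$ and $v\in V$. These vectors span $V$, as $V$ has no trivial quotient.

(ii) The transpose of a non-zero invariant form $B$ is $\lambda B$, where $\lambda^2=1$. So $B$ is symmetric. Then $v\mapsto B(v,v)$ has polarization $2B=0$, and vanishes by (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:unique}]
Let $X:N\to\op{GL}(W)$ afford $\varphi$, and let $B$ be a non-zero $N$-invariant bilinear form on $W$. We claim that for each $g\in T$ there is \emph{exactly one} isometry $Y(g)$ of $B$ such that
$$
Y(g)X(n)Y(g)^{-1}=X(gng^{-1}),\quad\mbox{for all $n\in N$.}
$$
Indeed, as $g$ fixes $\varphi$, the solutions of this equation in $\op{GL}(W)$ are the non-zero multiples $\lambda A$ of a single map $A$. The form $B(Au,Av)$ is $N$-invariant, so it equals $cB(u,v)$, for some $c\in F^\times$. Thus $\lambda A$ is an isometry if and only if $\lambda^2c=1$, and this holds for exactly one $\lambda$.

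By uniqueness, $Y(gh)=Y(g)Y(h)$ for $g,h\in T$, and $Y(n)=X(n)$ for $n\in N$. So $Y$ is a representation of $T$ which extends $X$ and preserves $B$. Its Brauer character $\hat\varphi$ is a self-dual extension of $\varphi$.

The bijection $\beta\mapsto\theta=(\beta\hat\varphi){\uparrow^G}$ of (C2) now commutes with duality, and $e(\theta)=\beta(1)$. By Lemma \ref{L:forms}(ii), the only self-dual $\beta\in\op{IBr}(T/N)$ of odd degree is the trivial character. This proves (ii) and (iii). The uniqueness in (i) follows from (ii), with $T$ in place of $G$.
\end{proof}

\section{Restricting modules of non-quadratic type}\label{S:quadratic}

\noindent In \cite[Section 4]{GM}, Theorem \ref{T:quadratic} is deduced from Theorem \ref{T:unique} by separate constructions of induced, tensor product and hyperbolic forms. We need one construction, and do not use Theorem \ref{T:unique}. As in \cite{GM}, uniqueness of a quadratic form is what makes it invariant under a larger group.

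\begin{Lemma}\label{L:spread}
Let $V$ be an irreducible $FG$-module on which $N$ acts non-trivially, and let $B\ne0$ be a $G$-invariant alternating form on $V$. Suppose that some irreducible $FN$-submodule $W$ carries an $N$-invariant quadratic form $q$, possibly zero, with polarization $B{\downarrow_W}$. Then $V$ has quadratic type.
\end{Lemma}

\begin{proof}
The translates of $W$ span $V$. So $V=g_1W\oplus\dots\oplus g_kW$, for suitable $g_i\in G$. Define
$$
Q\Big(\sum_i g_iw_i\Big):=\sum_i q(w_i)+\sum_{i<j}B(g_iw_i,g_jw_j),\quad\mbox{for $w_1,\dots,w_k\in W$.}
$$
This quadratic form has polarization $B$, and it is $N$-invariant because $N$ is normal. For $g\in G$, the form $v\mapsto Q(gv)-Q(v)$ is then $N$-invariant with zero polarization. It vanishes, by (C1) and Lemma \ref{L:forms}(i). So $Q$ is $G$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:quadratic}]
Let $V$ afford $\theta$, and let $B\ne0$ be a $G$-invariant bilinear form on $V$. It is alternating, by Lemma \ref{L:forms}(ii). Taking $q=0$ in Lemma \ref{L:spread}, we see that $B$ vanishes on no irreducible $FN$-submodule $W$ of $V$. So each such $W$ is self-dual, and $V=W\oplus W^\perp$.

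A non-zero $N$-invariant quadratic form on $W$ would have non-zero polarization, by Lemma \ref{L:forms}(i). After scaling, this polarization would be $B{\downarrow_W}$, contrary to Lemma \ref{L:spread}. So $W$ does not have quadratic type.

If $W$ occurs more than once in $V{\downarrow_N}$, there is an $FN$-embedding $f:W\to W^\perp$. Then there is $\lambda\in F$ with $B(fu,fv)=\lambda^2B(u,v)$, for all $u,v\in W$. So $B$ vanishes on the irreducible submodule $\{\lambda w+fw\mid w\in W\}$, which is impossible.
\end{proof}

\section{Real covering blocks of maximal defect}\label{S:blocks}

\noindent We apply Lemma \ref{L:pair} to the block components of $\chi$. The choice of $\varphi$ below, and the last step of the proof, follow \cite[Section 6]{GM}. A dimension count replaces the computations made there with defect classes and central characters.

We regard a block $B$ of $G$ as an ideal of $FG$, with defect $d(B)$, and write $\Phi_\theta$ for the projective indecomposable character attached to $\theta$. We use two classical facts.
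\begin{itemize}
\item[(B1)] (Brauer, see \cite[5.10.1]{NT}.) We have $(\dim B)_2=|G|_2^2/2^{d(B)}$. This number divides each term of $\dim B=\sum_{\theta\in\op{IBr}(B)}\Phi_\theta(1)\theta(1)$, since $|G|_2$ divides $\Phi_\theta(1)$ and $|G|_2/2^{d(B)}$ divides $\theta(1)$.
\item[(B2)] (Fong--Reynolds, see \cite[(9.14)]{N}.) If $H$ is the stabilizer in $G$ of a block $b$ of $N$, then induction of characters gives a defect preserving bijection from the blocks of $H$ covering $b$ to the blocks of $G$ covering $b$.
\end{itemize}

\begin{Lemma}\label{L:blocks}
The number of weakly regular blocks of $G$ covering a block $b$ of $N$ is odd. If $b$ is real, at most one of them is real.
\end{Lemma}

\begin{proof}
Induction commutes with duality. So by (B2) we can take $b$ to be $G$-invariant. By (B1), an odd number of $\varphi\in\op{IBr}(b)$ satisfy $(\Phi_\varphi(1)\varphi(1))_2=(\dim b)_2$. They are permuted by a Sylow $2$-subgroup of $G$ and, if $b$ is real, by duality. These actions commute, so they have a common fixed point $\varphi$. Thus $|G:T|$ is odd, and $\varphi$ is self-dual if $b$ is real. Here and below we use the notation $W,T,e,\chi$ of Section \ref{S:exists} for this $\varphi$.

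The direct sum of the blocks $B$ which cover $b$ is $\bigoplus_{gN\in G/N}gb$. Each $gb$ is an indecomposable $(FN,FN)$-bimodule, because $b$ is. By the Krull--Schmidt theorem, each $B$ is isomorphic to a direct sum of some of the $gb$. In particular $B$ is a free right $b$-module. So the $B$-component $B\otimes_{FN}W$ of $W{\uparrow^G}$ has dimension $\varphi(1)\dim B/\dim b$. For the $B$-component $\chi_B$ of $\chi=\varphi{\uparrow^G}/|G:N|_2$, this gives
$$
|G:T|\,e(\chi_B)=\frac{\chi_B(1)}{\varphi(1)}=\frac{\dim B}{|G:N|_2\dim b}.
$$
Taking $2$-parts and using (B1), we get
$$
e(\chi_B)_2=|G:N|_2\,2^{d(b)-d(B)}.
$$
Now $\sum_Be(\chi_B)=e(\chi)$ is odd. So $e(\chi_B)$ is odd for an odd number of $B$. By the last display, these $B$ are exactly the ones of largest defect.

Suppose that $b$ is real, and that $B$ is real and weakly regular. Then $\chi_B$ is self-dual and $e(\chi_B)$ is odd. By Lemma \ref{L:pair} and Theorem \ref{T:unique}(ii), $B$ is the block containing $\hat\varphi{\uparrow^G}$.
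\end{proof}

\begin{proof}[Proof of Theorem \ref{T:blocks}]
A real block which covers $b$ also covers $b^o$, and then $b$ and $b^o$ are $G$-conjugate. Conversely, if they are $G$-conjugate, then $B\mapsto B^o$ is an involution on the weakly regular blocks covering $b$. By Lemma \ref{L:blocks} it has a fixed point, and only one if $b$ is real.
\end{proof}

\begin{thebibliography}{GM}

\bibitem[A]{A} D. Z. Adriano, \emph{Gallagher's theorem for real-valued Brauer characters}, arXiv:2609.00298 (2026).

\bibitem[F]{F} P. Fong, \emph{On decomposition numbers of $J_1$ and $R(q)$}, Symposia Mathematica XIII, Academic Press, 1974, 415--422.

\bibitem[GM]{GM} R. Gow and J. Murray, \emph{Self-dual modules in characteristic two and normal subgroups}, J. Algebra \textbf{570} (2021), 119--139; arXiv:2007.02636.

\bibitem[GN]{GN} R. Guralnick and G. Navarro, \emph{Real constituents of permutation characters}, arXiv:2007.03026 (2020).

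\bibitem[NT]{NT} H. Nagao and Y. Tsushima, \emph{Representations of Finite Groups}, Academic Press, 1989.

\bibitem[N]{N} G. Navarro, \emph{Characters and Blocks of Finite Groups}, London Math. Soc. Lecture Note Ser. 250, Cambridge University Press, 1998.

\end{thebibliography}

\end{document}
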